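\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\Spec}{\operatorname{\mathsf{Spec}}}
\newcommand{\Hilb}{\mathsf{Hilb}}
\newcommand{\FHilb}{\mathsf{FHilb}}
\newcommand{\SP}{\mathcal{SP}}

\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}
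\numberwithin{equation}{section}

\title{Blow-ups and Hilbert schemes of space curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Diaconescu, Porta, Sala and Vosoughinia which compares Flag Hilbert schemes of a plane curve singularity with stable pairs on its transform under a pagoda flop. The transform is shown to be a blow-up of the plane curve. A length count and Gorenstein duality then match the two moduli spaces point by point, with no wall-crossing. As a result, the identity holds in the Grothendieck ring of varieties, and for the blow-up of an integral Gorenstein curve along any subscheme supported at a point. The explicit formulas for torus-invariant singularities are also recovered.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Euler numbers of punctual Flag Hilbert schemes of a plane curve singularity compute the HOMFLY polynomial of its link, as conjectured by Oblomkov and Shende \cite{OS} and proved by Maulik \cite{Maulik}. Much less is known for non-planar singularities. Diaconescu, Porta, Sala and Vosoughinia \cite{DPSV} reached a class of them by flopping a $(0,-2)$-curve through a singular point of a plane curve. Their main theorem expresses the stable pair invariants of the resulting space curve in terms of Flag Hilbert schemes of the plane curve.

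Their proof, the only one we know of, classifies the semistable sheaves on the flopping curve, constructs moduli spaces of framed Bryan--Steinberg pairs, and uses two wall-crossing formulas in a motivic Hall algebra. The purpose of this paper is to replace that argument with an explicit bijection, which takes place inside the function field of the curve.

\subsection{Main results}\label{subsec:main}

We work over $\C$, and all moduli spaces carry their reduced structure. Let $C$ be an integral projective curve and let $p\in C$. Three moduli spaces will appear.
\begin{itemize}
\item The punctual Hilbert scheme $\Hilb^k_p(C)$ parametrizes ideals of colength $k$ in $\OO_{C,p}$.
\item Let $T$ be a subscheme of $C$, or of an ambient surface, supported at $p$. The punctual Flag Hilbert scheme $\FHilb^k_{T,p}(C;m)\subset\Hilb^{k+m}_p(C)\times\Hilb^k_p(C)$ parametrizes flags $I_1\subset I_2$ such that $I_2/I_1$ is annihilated by the ideal of $T$. It depends only on $T\cap C$.
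\item The space $\SP^k_p(C)$ parametrizes stable pairs $s\colon\OO_C\to\calF$, where $\calF$ is a pure one-dimensional $\OO_C$-module and the cokernel of $s$ has length $k$ and is supported at $p$. If $C$ lies in a threefold $Y$, we regard these as pairs on $Y$, and this is the space denoted by $\SP^k_{C,p}(Y)$ in \cite{DPSV}.
\end{itemize}

The geometric framework is that of \cite{DPSV}.

\begin{assumption}\label{ass:flop}
The diagram $Y^+\xrightarrow{f^+}X\xleftarrow{f^-}Y^-$ is a flop between smooth connected projective threefolds. The threefold $X$ is normal and projective, with one singular point $\nu$. The maps $f^\pm$ are isomorphisms over $X\smallsetminus\{\nu\}$, and their fibers $\Sigma^\pm$ over $\nu$ are smooth rational curves with normal bundle $\OO\oplus\OO(-2)$.
\end{assumption}

\begin{assumption}\label{ass:divisor}
We are given a smooth connected Weil divisor $W\subset X$ through $\nu$, with strict transforms $S^\pm\subset Y^\pm$. The map $S^+\to W$ is an isomorphism, and $S^+$ meets $\Sigma^+$ transversely at one point $p$.
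\end{assumption}

Let $n\geq2$ be the width of $\Sigma^+$, and let $\Sigma_n\subset Y^+$ be its canonical thickening of multiplicity $n$. Both are recalled in \S\ref{subsec:pagoda}. Set $T_n=\Sigma_n\cap S^+$.

Let $C\subset W$ be a reduced irreducible curve which is singular at $\nu$, and let $C^\pm\subset S^\pm$ be its strict transforms. Denote by $y_1,\dots,y_d$ the points of $C^-\cap\Sigma^-$. The inverse image of $C$ in $S^-$ has fundamental cycle $[C^-]+m_{\Sigma^-}[\Sigma^-]$, which defines the integer $m_{\Sigma^-}$.

For a moduli space $V$, we write $[V]$ for its class in the Grothendieck ring of complex varieties.

\begin{theoremintro}\label{thm:A}
Under Assumptions~\ref{ass:flop} and \ref{ass:divisor}, one has
\[
q^{\chi(\OO_{C^+})}\sum_{k\geq0}\big[\FHilb^k_{T_n,p}(C^+;m_{\Sigma^-})\big]q^k
=q^{\chi(\OO_{C^-})}\prod_{i=1}^d\sum_{k\geq0}\big[\SP^k_{y_i}(C^-)\big]q^k .
\]
\end{theoremintro}

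\begin{theoremintro}\label{thm:B}
If moreover $C^-$ is Gorenstein at $y_1,\dots,y_d$, for instance if it is a local complete intersection, then
\[
q^{\chi(\OO_{C^+})}\sum_{k\geq0}\big[\FHilb^k_{T_n,p}(C^+;m_{\Sigma^-})\big]q^k
=q^{\chi(\OO_{C^-})}\prod_{i=1}^d\sum_{k\geq0}\big[\Hilb^k_{y_i}(C^-)\big]q^k .
\]
\end{theoremintro}

\begin{remark*}
Taking Euler numbers gives \cite[Theorems~A and B]{DPSV}. The third assumption of that paper, which concerns $S^-$, is not needed.
\end{remark*}

Both theorems will be deduced from a statement about curves alone.

\begin{theoremintro}\label{thm:C}
Let $C$ be an integral projective curve, Gorenstein at $p$, and let $T\subset C$ be a closed subscheme with support $\{p\}$. Let $\pi\colon C'\to C$ be the blow-up along $T$. Denote by $e$ the length of $\pi^{-1}(T)$ and by $y_1,\dots,y_d$ its points. Then
\[
q^{\chi(\OO_{C})}\sum_{k\geq0}\big[\FHilb^k_{T,p}(C;e)\big]q^k
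=q^{\chi(\OO_{C'})}\prod_{i=1}^d\sum_{k\geq0}\big[\SP^k_{y_i}(C')\big]q^k .
\]
\end{theoremintro}

\subsection{Strategy of the proof}

The first step is to read off from the equations of the flop that $C^-$ is the blow-up of $C^+$ along $T_n\cap C^+$, and that $m_{\Sigma^-}=e$. The threefolds play no further role.

Now let $R=\OO_{C,p}$, let $J\subset R$ be the ideal of $T$, and let $B\supset R$ be the semilocal ring of the blow-up. The second step shows that $e$ is the largest value which $\dim I/JI$ takes on ideals $I\subset R$, and that it is attained exactly by the nonzero ideals which are $B$-modules. Hence our flags are the flags $JI\subset I$ with $I$ such an ideal. In the third step, duality over $R$ turns a $B$-module contained in $R$ into a $B$-module containing $R$, and therefore containing $B$. This is a stable pair on $C'$. In summary, the bijection is
\[
(JI\subset I)\longmapsto\big(B\subset \mathsf{Hom}_R(I,R)\big).
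\]

The closest precedent is due to Oblomkov, Rasmussen and Shende \cite[Proposition~10]{ORS}, who treat the blow-up of a unibranch plane curve singularity at the reduced point. The length count of the second step is the one in their proof. For an arbitrary ideal $J$, it is the characterization of $J$-Ulrich modules given by Dao, Maitra and Sridhar \cite[Proposition~4.5]{DMS}. The argument of \cite{ORS} concludes by dividing by a generator of the conductor of $B$ into $R$. No such generator exists unless $B$ is Gorenstein, so we use instead the duality between ideals and pairs of Pandharipande and Thomas \cite[Appendix~B]{PT}, applied to $C$. Our contribution is to recognize the theorem of \cite{DPSV} as an extremal case of this kind, and to combine these ingredients.

All three steps are proved in full below. Beyond textbook facts, the only result we quote is Reid's local equation for the flop, Theorem~\ref{thm:reid}. The two-variable wall-crossing identities which serve as intermediate steps in \cite{DPSV} are neither used nor reproved.

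\subsection{Explicit examples}

For positive integers $r,s,n$, let $Z^{(l)}_{r-1,n}(q)$ be the coefficient of $u^l$ in $\prod_{i=1}^{r-1}\big(1+uq^i+\dots+(uq^i)^n\big)$, which is zero for $l<0$. Following \cite{DPSV}, set
\[
Z_{r,s,n}(q)=\frac1{1-q^s}\sum_{m=0}^{n-1}\ \sum_{l=s-n}^{s-m-1}q^{mr}Z^{(l)}_{r-1,n}(q).
\]
Our description of the flags also gives a quick derivation of \cite[Theorems~D and E]{DPSV}.

\begin{theoremintro}\label{thm:D}
Let $r,s,n\geq2$, with $r,s$ coprime and $nr>s$.
\begin{enumerate}
\item Let $C$ be the projective closure of the plane curve $x^r=w^s$, let $p$ be the origin, and let $T$ be defined by $x=w^n=0$. Then
\[
\sum_{k\geq0}\chi\big(\FHilb^k_{T,p}(C;s)\big)q^k=Z_{r,s,n}(q).
\]
\item Suppose that $s=nt$ for an integer $t$. Let $C_{r,t,n}\subset\C^3$ be the curve $xv=w^n$, $x^{r-t}=v^t$, and let $o$ be the origin. Then
\[
\sum_{k\geq0}\chi\big(\Hilb^k_o(C_{r,t,n})\big)q^k=q^{-nt(t-1)/2}Z_{r,nt,n}(q).
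\]
\end{enumerate}
\end{theoremintro}

\subsection{Outline}

The three steps occupy \S\ref{sec:setup}, \S\ref{sec:flags} and \S\ref{sec:pairs}. They are assembled in \S\ref{sec:identity}, where Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved. Theorem~\ref{thm:D} is proved in \S\ref{sec:examples}.

\section{Geometric setup}\label{sec:setup}

In this section Assumptions~\ref{ass:flop} and \ref{ass:divisor} are in force. Our aim is to describe $C^-$ and $m_{\Sigma^-}$ in terms of $C^+$ and $T_n$.

\subsection{The pagoda flop}\label{subsec:pagoda}

We use the following classical normal form.

\begin{theorem}[{Reid \cite[\S5, Remark~5.13]{Reid}; see also \cite[\S5]{Kachi}}]\label{thm:reid}
For some $n\geq2$, an analytic neighborhood $U$ of $\nu$ in $X$ is isomorphic to a neighborhood of the origin in the hypersurface $xy=z^2-w^{2n}$. Over $U$, the two sides of the flop are the blow-ups of the ideals $(x,z-w^n)$ and $(x,z+w^n)$.
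\end{theorem}

Multiplying $w$ by an $n$-th root of $-1$ exchanges the two ideals, so we may assume that $Y^+$ is the first blow-up. Then $U$ is given by $\det M=0$, and inside $U\times\PP^1$ one has
\begin{equation}\label{eq:model}
Y^+=\{\xi M=0\},\qquad Y^-=\{M\eta=0\},\qquad\text{where }
M=\begin{pmatrix}x&z+w^n\\ z-w^n&y\end{pmatrix}.
\end{equation}
Here $\xi$ is a row vector and $\eta$ is a column vector of homogeneous coordinates.

The thickenings $\Sigma_k$ of \cite[\S2.4]{DPSV}, which go back to \cite[\S5]{Reid}, are cut out by ideals $\calJ_k$ characterized as follows. The ideal $\calJ_1$ is that of $\Sigma^+$. As long as $\calJ_k/\calJ_1\calJ_k\simeq\OO\oplus\OO(2)$, there is a surjection $\calJ_k\to\OO_{\Sigma^+}$, unique up to a scalar, and $\calJ_{k+1}$ is its kernel. The width is the index at which the process stops. The next lemma shows that this index is the integer $n$ of Theorem~\ref{thm:reid}.

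\begin{lemma}\label{lem:thickening}
Over $U$, one has $\calJ_k=(x,y,z,w^k)$ for $1\leq k\leq n$, and $\calJ_n/\calJ_1\calJ_n\simeq\OO(1)^{\oplus2}$. In particular, the ideal of $\Sigma_n$ is generated by the entries of $M$.
\end{lemma}

\begin{proof}
The chart $\xi=(u,-1)$ of $Y^+$ has coordinates $(u,x,w)$, with
\[
z=w^n+ux,\qquad y=u^2x+2uw^n .
\]
Similarly, the other chart has coordinates $(u^{-1},y,w)$. For $k\leq n$, the ideal $\calK_k=(x,y,z,w^k)$ is generated by the regular sequence $(x,w^k)$ on the first chart and by $(y,w^k)$ on the second. Thus $\calK_1=\calJ_1$, and these sequences are frames of the bundle $\calK_k/\calK_1\calK_k$ on $\Sigma^+$.

If $k<n$, then $y\equiv u^2x$ modulo $\calK_1\calK_k$. So the bundle is $\OO(2)\oplus\OO$, and the kernel of $\calK_k\to\OO_{\Sigma^+}$ is $\calK_{k+1}$. By induction, $\calK_k=\calJ_k$ for all $k\leq n$. If $k=n$, the first row of $M$ is a frame on the first chart and the second row is a frame on the second chart. As the second row is $u$ times the first, the bundle is $\OO(1)^{\oplus2}$.
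\end{proof}

\subsection{The strict transforms}

We identify $S^+$ with $W$. This identifies $C^+$ with $C$ and $p$ with $\nu$, and makes $T_n$ a subscheme of $W$.

\begin{proposition}\label{prop:blowup}
The map $C^-\to C$ is the blow-up along $T_n\cap C$, and the inverse image of $T_n\cap C$ in $C^-$ has length $m_{\Sigma^-}$.
\end{proposition}

\begin{proof}
The lift of $W$ to $Y^+$ is given by a holomorphic map $\xi\colon W\cap U\to\PP^1$ with $\xi M=0$. After shrinking $U$, one coordinate of $\xi$ vanishes nowhere. So on $W\cap U$ one row of $M$ is a multiple of the other row, which we call $(g,h)$. By Lemma~\ref{lem:thickening}, the ideal of $T_n$ is $(g,h)$. By \eqref{eq:model}, the scheme-theoretic inverse image of $W\cap U$ in $Y^-$ is
\[
\{g\eta_1+h\eta_2=0\}\subset (W\cap U)\times\PP^1 .
\]
The functions $g,h$ have an isolated common zero on a smooth surface, so they form a regular sequence, and this equation defines the blow-up of the ideal $(g,h)$. The universal property now gives a morphism from $(f^-)^{-1}(W)$ to the blow-up of $W$ along $T_n$. It is an isomorphism, because it is one analytically. In particular $(f^-)^{-1}(W)$ is integral, so it equals $S^-$. The strict transform $C^-\subset S^-$ is then the blow-up of $C$ along $T_n\cap C$ \cite[Corollary~II.7.15]{Har}.

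Let $E$ and $D$ be the inverse images of $T_n$ and $C$ in $S^-$. Both are Cartier divisors on this projective surface. Over $U$ we have $\OO(-E)\simeq\OO_{\PP^1}(1)$, so $E\cdot\Sigma^-=-1$. The bundle $\OO(D)$ is trivial on $E$, since it is pulled back from $W$ and $E$ maps to $T_n$. By the symmetry of the intersection product,
\[
0=E\cdot D=E\cdot C^-+m_{\Sigma^-}\,E\cdot\Sigma^-=\operatorname{length}(E\cap C^-)-m_{\Sigma^-}.\qedhere
\]
\end{proof}

\section{Flag Hilbert schemes}\label{sec:flags}

From now on we use the notation of Theorem~\ref{thm:C}. In this section we show that a flag is determined by its larger ideal, and we find the ideals which occur.

Let $K$ be the function field of $C$, let $R=\OO_{C,p}$, and let $J\subset R$ be the ideal of $T$. The map $\pi$ is finite, and it is an isomorphism away from $p$. Hence $B=(\pi_*\OO_{C'})_p\subset K$ is a finite $R$-algebra whose maximal ideals are $y_1,\dots,y_d$, and
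\begin{equation}\label{eq:delta}
e=\dim B/JB,\qquad \delta:=\dim B/R=\chi(\OO_{C'})-\chi(\OO_C).
\end{equation}
All dimensions are taken over $\C$.

\begin{lemma}\label{lem:generator}
There is an element $a\in J$ such that $JB=aB$. For any such $a$, one has $B=R[a^{-1}J]$, and $\dim I/aI=e$ for every nonzero ideal $I\subset R$.
\end{lemma}

\begin{proof}
The ideal $JB$ is invertible. The elements of $J$ which do not generate it at $y_i$ form a proper linear subspace of $J$, and we choose $a$ outside these $d$ subspaces.

The scheme $\Spec B$ is the blow-up of $\Spec R$ along $J$. Its affine chart $\Spec R[a^{-1}J]$ is the open set on which $a$ generates $JB$, so it is the whole of $\Spec B$.

Finally, $I$ has finite codimension in $B$, and
\[
\dim B/I+\dim I/aI=\dim B/aI=\dim B/aB+\dim aB/aI .
\]
Since $aB/aI\simeq B/I$, this gives $\dim I/aI=\dim B/aB=e$.
\end{proof}

\begin{proposition}[cf.\ \cite{ORS,DMS}]\label{prop:flags}
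The morphism $\FHilb^k_{T,p}(C;e)\to\Hilb^k_p(C)$ sending $(I_1\subset I_2)$ to $I_2$ is injective. Its image is the closed subvariety
\[
\sfH^k=\{I\in\Hilb^k_p(C)\mid BI=I\}.
\]
\end{proposition}

\begin{proof}
A flag satisfies $aI_2\subset JI_2\subset I_1\subset I_2$. Both $aI_2$ and $I_1$ have codimension $e$ in $I_2$, so $aI_2=JI_2=I_1$. Thus $I_2$ determines the flag, and it is stable under $R[a^{-1}J]=B$.

Conversely, if $BI=I$, then $JI=JBI=aI$, so $(aI\subset I)$ is a flag. The image is closed because the source is projective.
\end{proof}

\section{Stable pairs}\label{sec:pairs}

In this section we describe stable pairs, and their duality with ideals, by linear algebra. This will make it evident that our bijections are morphisms.

Let $D$ be an integral projective curve with function field $K$, and let $A\subset K$ be its semilocal ring at a nonempty finite set of closed points. Define
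\[
\sfP^k(A)=\{A\text{-modules }F\mid A\subset F\subset K,\ \dim F/A=k\}.
\]
Let $t\neq0$ be an element of the Jacobson radical of $A$. It acts nilpotently on $F/A$, so $F\subset t^{-k}A$. Therefore $\sfP^k(A)$ is the closed subvariety of $A$-stable subspaces in the Grassmannian of $k$-dimensional subspaces of $t^{-k}A/A$. Replacing $t^{-k}A/A$ by a larger finite-dimensional subspace of $K/A$ does not change this variety, so it is independent of $t$.

In the next two lemmas, $A=\OO_{D,y}$ is local.

\begin{lemma}\label{lem:pairs}
There is a bijective morphism $\sfP^k(A)\to\SP^k_y(D)$.
\end{lemma}

\begin{proof}
Let $\Delta\subset D$ be the Cartier divisor supported at $y$ with local equation $t^k$, so that $\OO_D(\Delta)/\OO_D=t^{-k}A/A$. The inverse image of $F/A$ in $\OO_D(\Delta)$ is a sheaf $\calF\supset\OO_D$, and $(\calF,1)$ is a stable pair. Applied to the tautological subbundle on $\sfP^k(A)$, the same construction gives a flat family of pairs, because the tautological quotient is locally free. This defines the morphism.

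For any pair $(\calF,s)$ in $\SP^k_y(D)$, the sheaf $\calF$ is torsion-free of rank one. So it has a unique embedding in the constant sheaf $K$ which sends $s$ to $1$. The image equals $\OO_D$ away from $y$, and its stalk at $y$ is the unique $F\in\sfP^k(A)$ giving rise to $(\calF,s)$.
\end{proof}

For an $A$-submodule $N\subset K$, write $A:N=\{v\in K\mid vN\subset A\}$. The following is a local form of \cite[Proposition~B.5]{PT}.

\begin{lemma}\label{lem:duality}
If $A$ is Gorenstein, then $I\mapsto A:I$ is an isomorphism $\Hilb^k_y(D)\to\sfP^k(A)$, with inverse $F\mapsto A:F$.
\end{lemma}

\begin{proof}
We may assume that $k\geq1$. Every ideal of colength $k$ contains $t^k$, so $\Hilb^k_y(D)$ is the variety of $A$-stable subspaces of codimension $k$ in $A/t^kA$.

As $A$ is Gorenstein, the module $t^{-k}A/A\simeq A/t^kA$ has a one-dimensional socle. Choose a linear form $\lambda$ on $t^{-k}A/A$ which does not vanish on the socle. Then $\ker\lambda$ contains no nonzero submodule, so the pairing
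\[
A/t^kA\times t^{-k}A/A\longrightarrow\C,\qquad (u,v)\longmapsto\lambda(uv),
\]
is perfect. For the same reason, $v$ is orthogonal to an ideal $I\supset t^kA$ if and only if $vI\subset A$. Hence the orthogonal complement of $I/t^kA$ is $(A:I)/A$. Likewise, that of $F/A$ is $(A:F)/t^kA$. Taking orthogonal complements is an isomorphism between the two Grassmannians, and we have just seen that it preserves $A$-stability in both directions.
\end{proof}

\section{Blow-up identity}\label{sec:identity}

We now prove the main theorems. Recall that a bijective morphism of complex varieties $V\to V'$ implies $[V]=[V']$. Indeed, in characteristic zero it is an isomorphism over a dense open subset of $V'$, and one concludes by Noetherian induction.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Proposition~\ref{prop:flags}, we have $[\FHilb^k_{T,p}(C;e)]=[\sfH^k]$.

If $N\subset K$ is a $B$-module, then so is $R:N$. Hence Lemma~\ref{lem:duality}, applied to $R$, identifies $\sfH^k$ with the locus of $B$-modules in $\sfP^k(R)$. A $B$-module containing $R$ contains $B$. Taking inverse images under $K/R\to K/B$ therefore identifies $\sfP^{k-\delta}(B)$ with this locus. Both are empty if $k<\delta$.

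Every torsion $B$-module is the direct sum of its localizations at $y_1,\dots,y_d$. This applies to $K/B$ and to its submodules, so the direct sum of subspaces defines a bijective morphism
\[
\bigsqcup_{k_1+\dots+k_d=k-\delta}\ \prod_{i=1}^d\sfP^{k_i}(\OO_{C',y_i})\longrightarrow\sfP^{k-\delta}(B).
\]
Using Lemma~\ref{lem:pairs}, we obtain
\[
\big[\FHilb^k_{T,p}(C;e)\big]=\sum_{k_1+\dots+k_d=k-\delta}\ \prod_{i=1}^d\big[\SP^{k_i}_{y_i}(C')\big].
\]
Since $\delta=\chi(\OO_{C'})-\chi(\OO_C)$ by \eqref{eq:delta}, this is the required identity.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and \ref{thm:B}]
The curve $C^+$ lies on a smooth surface, so it is Gorenstein. Apply Theorem~\ref{thm:C} to $C^+$ and $T=T_n\cap C^+$. Proposition~\ref{prop:blowup} gives $C'=C^-$ and $e=m_{\Sigma^-}$, which proves Theorem~\ref{thm:A}.

If $C^-$ is Gorenstein at $y_i$, then $[\SP^k_{y_i}(C^-)]=[\Hilb^k_{y_i}(C^-)]$ by Lemmas~\ref{lem:pairs} and \ref{lem:duality}. This proves Theorem~\ref{thm:B}.
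\end{proof}

\section{Examples and explicit results}\label{sec:examples}

This section contains the proof of Theorem~\ref{thm:D}. As in \cite{OS,DPSV}, Euler numbers are computed by counting torus-fixed points.

Parametrize the curve $x^r=w^s$ by $x=\tau^s$, $w=\tau^r$, and let $J=(x,w^n)$. The ring $B$ lies between $R$ and its normalization $\C[\tau]_{(\tau)}$, so it is local. Hence $JB$ is generated by $x$ or by $w^n$. Since $nr>s$, it is generated by $x$. By Lemma~\ref{lem:generator},
\[
B=R[v]\ \text{ with }\ v=w^n/x=\tau^{nr-s},\qquad e=\dim R/xR=s .
\]

\subsection{Torus-invariant plane curves}

\begin{proof}[Proof of Theorem~\ref{thm:D}(1)]
By Proposition~\ref{prop:flags}, we must compute $\chi(\sfH^k)$. This is the number of points of $\sfH^k$ fixed by rescaling $\tau$, that is, the number of monomial ideals in $\sfH^k$. Their sets of exponents are the subsets
\[
\Lambda\subset\Gamma=\{is+jr\mid i\geq0,\ 0\leq j<s\}
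\]
with $|\Gamma\smallsetminus\Lambda|=k$ which are stable under adding $s$, $r$ and $nr-s$.

Encode $\Lambda$ by the integers $\mu_j=\min\{i\in\Z\mid is+jr\in\Lambda\}$ for $j\in\Z$. They satisfy $\mu_{j+s}=\mu_j-r$, and the conditions on $\Lambda$ become
\[
\mu_{j+1}\leq\mu_j,\qquad\mu_{j+n}<\mu_j,\qquad\mu_{s-1}\geq0,\qquad\mu_0+\dots+\mu_{s-1}=k .
\]
The first two say that $\mu$ is non-increasing and takes no value more than $n$ times. Adding $1$ to all the $\mu_j$ raises $k$ by $s$. This accounts for the factor $1/(1-q^s)$ and reduces the count to the case $\mu_{s-1}=0$, in which $r=\mu_{-1}\geq\mu_0\geq\dots\geq\mu_{s-1}=0$.

Suppose that $m$ of the numbers $\mu_0,\dots,\mu_{s-1}$ equal $r$, and that $l$ of them lie strictly between $0$ and $r$. At least one is zero, so $l\leq s-m-1$. In the whole sequence, the multiplicity of a value depends only on its class modulo $r$. The value $0$ occurs $(s-l-m)+m$ times, which gives the condition $l\geq s-n$. In particular $m\leq n-1$. The values $1,\dots,r-1$ occur only for $0\leq j<s$, and they form an arbitrary partition into $l$ parts smaller than $r$, each repeated at most $n$ times. So the pair $(m,l)$ contributes $q^{mr}Z^{(l)}_{r-1,n}(q)$, as claimed.
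\end{proof}

\subsection{Complete intersection space curves}

\begin{proof}[Proof of Theorem~\ref{thm:D}(2)]
Let $s=nt$. The coordinate ring of $C_{r,t,n}$ surjects onto the subring $\C[x,w,v]\subset K$. It is spanned over $\C[x]$ by the monomials $w^iv^j$ with $0\leq i<n$ and $0\leq j<t$. Their images $x^{-j}w^{i+nj}$ are linearly independent over $\C[x]$, because $1,w,\dots,w^{s-1}$ is a $\C[x]$-basis of $\C[x,w]\subset K$. Hence the surjection is an isomorphism, and $B$ is the local ring of the complete intersection $C_{r,t,n}$ at $o$.

Comparing the two bases gives $\delta=n\sum_{j=0}^{t-1}j=nt(t-1)/2$. The formula now follows from part (1), Theorem~\ref{thm:C}, and Lemmas~\ref{lem:pairs} and \ref{lem:duality}.
\end{proof}

\begin{example}
For $(r,s,n)=(4,5,2)$, the blow-up is the monomial curve $(\tau^3,\tau^4,\tau^5)$, which is not Gorenstein, and $\delta=4$. The Euler numbers of its spaces of stable pairs have generating function
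\[
q^{-4}Z_{4,5,2}(q)=\frac{1+q+q^3+q^4}{1-q}=1+2q+2q^2+\cdots .
\]
On the other hand, the punctual Hilbert scheme of length one is a point. So stable pairs cannot be replaced by Hilbert schemes in Theorem~\ref{thm:C} without a hypothesis on $C'$.
\end{example}

\end{document}
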